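\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\arccosh}{arccosh}
\begin{document}

\title{Sharp cumulant bounds for Markov processes on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov jump process on a ring determines a conformal mapping of the upper half plane onto a comb domain. For a given affinity and at most $N$ states, every standardized cumulant of the time needed for one turn is shown to be minimized by a ring with uniform rates. For the skewness and the kurtosis this proves a conjecture of Wampler and Barato. The maximizing rings are also described. The inverse mapping governs the current, and the five sharp bounds on its third and fourth cumulants conjectured by Ptaszy\'nski are proved.
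\end{abstract}

\section{Introduction}
A Markov jump process on a ring with $N$ states is the projection of a birth and death process $Y_t$ on $\mathbb Z$ whose rates $u_i>0$ (from $i$ to $i+1$) and $d_i>0$ (from $i$ to $i-1$) have period $N$. We call such a process a ring. In physics it is known as a unicyclic network, and it is the basic model of an enzyme or a molecular motor. Its affinity $A=\sum_{i=1}^N\log(u_i/d_i)$ is assumed positive, and the ring is called uniform if the rates do not depend on $i$.

Let $\kappa_n$ be the cumulants of the passage time $T$ from $0$ to $N$. The scaled cumulants of the current are $c_n=\lambda^{(n)}(0)$, where $\lambda(z)=\lim_{t\to\infty}t^{-1}\log\E e^{zY_t/N}$. We study the ratios
$$
\gamma_n=\kappa_n/\kappa_2^{n/2},\qquad S=c_3/c_1,\qquad K=c_4/c_2,
$$
which do not depend on the unit of time.

The second cumulants are well understood. The thermodynamic uncertainty relation of \cite{bs1,ghpe} gives $\kappa_2/\kappa_1^2=c_2/c_1\geq 2/A$, and in \cite{pbs} the uniform ring was shown to be extremal for given $A$ and $N$. In \cite{bs2} bounds on $\gamma_3$ and $\gamma_4$ were obtained in the limit $A=\infty$. Recent work \cite{koi,xm} bounds the eigenvalues of a ring in terms of its affinity.

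For finite $A$, Wampler and Barato \cite{wb} conjectured from computations with $N\leq 8$ that
\begin{equation}
\label{eq:WB}
\gamma_n\geq\min_{1\leq M\leq N}U_n(A,M)
\end{equation}
for $n=3,4$, where $U_n(A,M)$ is the value of $\gamma_n$ for a uniform ring with $M$ states. They also found numerically that the uniform ring with $N$ states is the maximizer when $A$ is below a threshold, and that the maxima tend to $2$ and $6$ as $A\to\infty$. (They work with $\sqrt A\,\gamma_3$ and $A\gamma_4$.)

For the current, put $S_*(x)=3x^4-2x^3$ and $K_*(x)=15x^4-20x^3+6x^2$. Ptaszy\'nski \cite{pt} conjectured that every ring satisfies
\begin{equation}
\label{eq:Pt}
\begin{gathered}
-\tfrac1{16}\leq S\leq 1,\qquad -\tfrac{1+\sqrt5}{10}\leq K\leq 1,\qquad -\tfrac{8}{27}\leq S+K\leq 2,\\
\tfrac{3(107-51\sqrt{17})}{2048}\leq S-K\leq \tfrac{3(107+51\sqrt{17})}{2048},\qquad
\min_{[0,1]}S_*K_*\leq SK\leq 1.
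\end{gathered}
\end{equation}
The constants were computed on a family of unidirectional rings singled out by numerical optimization, and the general case was tested by simulation. (The summary in \cite{pt} prints $K-S$, while its derivation concerns $S-K$.) To our knowledge both sets of conjectures have remained open.

We prove \eqref{eq:WB} for every $n\geq3$, see Theorem \ref{thm:lower}. Theorem \ref{thm:upper} reduces the maximum of $\gamma_n$ to a one-parameter family and gives the exact thresholds for $n=3,4$. The method, set up in sections \ref{sec:map} and \ref{sec:variation}, is to encode a ring by a comb domain and to vary one slit at a time. In Section \ref{sec:integral} we invert the comb mapping and obtain an integral representation of $\lambda$. All of \eqref{eq:Pt} is proved in Section \ref{sec:current}, see Corollary \ref{cor:Pt}.

We write $\mathbb C_+$ for the upper half plane. Holomorphic maps of $\mathbb C_+$ into its closure are called Pick functions.

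Two classical facts are needed. Let $P$ be a real polynomial of degree $N$ with positive leading coefficient such that $P^{-1}([-1,1])\subset\mathbb R$. Its critical points are real and simple, and its critical values, taken from right to left, are $(-1)^j\cosh h_j$ with $h_j\geq0$.
\begin{enumerate}
\item[(a)] The branch of $\Theta=\arccosh P$ that is positive for large real arguments maps $\mathbb C_+$ conformally onto the comb
$$
\{\Re\zeta>0,\ 0<\Im\zeta<N\pi\}\setminus\bigcup_{j=1}^{N-1}\{x+ij\pi\,|\,x\leq h_j\}.
$$
Every $(h_1,\dots,h_{N-1})\in[0,\infty)^{N-1}$ occurs, and it determines $P$ up to an increasing affine change of variable. See \cite{ey,kk}.
\item[(b)] The polynomials $2P$ are exactly the discriminants of the real $N$-periodic Jacobi matrices with positive off-diagonal entries. See \cite[Chapter 5]{s} and \cite{kk}.
\end{enumerate}

\section{The conformal mapping of a ring}
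\label{sec:map}
Fix $A>0$, and let $\PP_N$ be the set of real polynomials of degree $N$ with
$$
P^{-1}([-1,1])\subset(-\infty,0),\qquad P(0)=\cosh(A/2),\qquad P'(0)=\sinh(A/2).
$$
By (a), $\PP_N$ is parametrized by the numbers $h_j$. For $P\in\PP_N$ we write
$$
P'(s)=\sinh(A/2)\prod_{j=1}^{N-1}(1+y_js),\qquad y_1>\dots>y_{N-1}>0.
$$
A real polynomial of degree $N$ with positive leading coefficient and the above values of $P(0)$ and $P'(0)$ belongs to $\PP_N$ as soon as
\begin{equation}
\label{eq:alt}
(-1)^jP(s_j)\geq1\quad\text{for some points }0>s_1>\dots>s_{N-1}.
\end{equation}
Indeed, $P-\xi$ then changes sign $N$ times on $(-\infty,0)$ for $-1<\xi<1$, and the cases $\xi=\pm1$ follow by continuity.

\begin{prop}
\label{prop:ring}
To each ring with $N$ states, affinity $A$ and $\E T=1$ there corresponds $P\in\PP_N$ such that
$$
\E e^{-sT}=e^{A/2-\Theta(s)}\quad(s\geq0),\qquad \Theta(\lambda(z))=A/2+z\quad(z\text{ near }0).
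$$
Every $P\in\PP_N$ arises in this way.
\end{prop}
{\it Proof.} The generator $(\mathcal Lf)_i=u_i(f_{i+1}-f_i)+d_i(f_{i-1}-f_i)$ is conjugate, by a diagonal matrix, to the Jacobi matrix with quadratic form $-\sum(\sqrt{u_i}f_i-\sqrt{d_{i+1}}f_{i+1})^2$. Let $2P$ be the discriminant of this matrix. Its spectrum $P^{-1}([-1,1])$ lies in $(-\infty,0]$. The monodromy matrix of $\mathcal Lf=sf$ has determinant $e^{-A}$ and trace $2e^{-A/2}P(s)$, so the Floquet multipliers are $e^{-A/2\pm\Theta(s)}$. Since $\mathcal L1=0$ we have $P(0)=\cosh(A/2)$.

For $s>0$ and $i\leq N$ let $f_i$ be the Laplace transform of the passage time from $i$ to $N$. Then $\mathcal Lf=sf$ for $i<N$, and $f_{i-N}=f_0f_i$ by the strong Markov property. Thus $1/f_0>1$ is a multiplier, which proves the first formula. The condition $\E T=1$ becomes $P'(0)=\sinh(A/2)$. The second formula holds because $\lambda(z)$ is the Perron eigenvalue of $\mathcal L$ on the sequences with $f_{i+N}=e^zf_i$.

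Conversely, let $P\in\PP_N$ and let $J$ be a Jacobi matrix with discriminant $2P$. On the sequences with $f_{i+N}=e^{A/2}f_i$ its eigenvalues are the roots of $P=\cosh(A/2)$. The largest real root is $0$, so the corresponding eigenvector $\psi$ can be taken positive. Then $f\mapsto\psi^{-1}J(\psi f)$ generates a ring with affinity $A$ and polynomial $P$. \hfill $\Box$

\medskip
Put $m_n=\kappa_n/(n-1)!$, so that $m_1=1$ and $\Theta'(-t)=\sum_{k\geq0}m_{k+1}t^k$.

\begin{lemma}
\label{lemma:moments}
The numbers $m_n$ are positive, and $m_{n+1}/m_n$ is strictly increasing. If $-1/e_*$ is the largest zero of $P^2-1$, then $m_{n+1}/m_n<e_*$.
\end{lemma}
{\it Proof.} For $s\geq0$ we have $\Theta(s)=\frac1\pi\int_0^\pi\log(2P(s)-2\cos\theta)\,d\theta$. Denoting the zeros of $P-\cos\theta$ by $-1/x_j(\theta)$, we get $m_n=\frac1\pi\int_0^\pi\sum_jx_j(\theta)^n\,d\theta$. These are the moments of a positive measure on $(0,e_*]$ without atoms. \hfill $\Box$

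\medskip
For a uniform ring with $M$ states,
\begin{equation}
\label{eq:cheb}
P(s)=T_M\Bigl(\cosh\frac{A}{2M}+\frac sM\sinh\frac{A}{2M}\Bigr),
\end{equation}
where $T_M$ is the Chebyshev polynomial. This is the member of $\PP_M$ with all $h_j=0$. With $c=\coth(A/2M)$ we find $\Theta'(-t)=(1-2ct/M+t^2/M^2)^{-1/2}$. In terms of the Legendre polynomials $L_k$ this gives
\begin{equation}
\label{eq:U}
m_n=\frac{L_{n-1}(c)}{M^{n-1}},\qquad U_n(A,M)=\frac{(n-1)!\,L_{n-1}(c)}{M^{n/2-1}\,c^{n/2}}.
\end{equation}

\section{Variation of the slits}
\label{sec:variation}
Let $P\in\PP_N$, fix $j\in\{1,\dots,N-1\}$ and write $y=y_j$. Put
$$
r_k=\frac{y_k}{y-y_k}\quad(k\neq j),\qquad r=\sum_{k\neq j}r_k,\qquad
q(t)=\sum_{k\geq0}q_kt^k=\frac{\Theta'(-t)}{1-yt}.
$$
Thus $q_0=1$ and $q_k=m_{k+1}+yq_{k-1}$. For $n\geq2$ let
\begin{equation}
\label{eq:G}
G_n=m_2q_{n-2}-m_n=m_2\sum_{k=0}^{n-2}m_{n-1-k}\,y^k-m_n.
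\end{equation}
The following deformation is the polynomial form of Loewner's equation.

\begin{lemma}
\label{lemma:flow}
The members of $\PP_N$ obtained by changing only $h_j$ form a smooth curve. It has a parameter $\tau$, increasing with $h_j$, for which
\begin{equation}
\label{eq:flow}
\dot P(s)=-\frac{s^2P'(s)}{1+ys},
\end{equation}
the dot denoting $d/d\tau$. Along this curve,
\begin{gather}
\dot m_n=nq_{n-2},\qquad \frac{\dot\gamma_n}{\gamma_n}=\frac{nG_n}{m_2m_n},\qquad \dot y=r-2,\qquad \dot y_k=-r_k\quad(k\neq j),\label{eq:first}\\
\dot G_n=m_2\sum_{k=0}^{n-3}(k+r)q_ky^{n-3-k}-(n-2)q_{n-2}.\label{eq:second}
\end{gather}
\end{lemma}
{\it Proof.} The polynomials of degree at most $N$ with the prescribed value and derivative at $0$ form an affine space of dimension $N-1$. Near $P$ the critical values are smooth functions on it, and the $k$th one has derivative $Q(-1/y_k)$ in the direction $Q$. Let $Q$ be the right hand side of \eqref{eq:flow}. Then this derivative vanishes for $k\neq j$, and for $k=j$ it equals $-P''(-1/y)/y^3$, which has the sign $(-1)^j$. Hence the numbers $(-1)^kP(-1/y_k)$ are local coordinates, and $Q$ is a positive multiple of the $j$th coordinate vector. Together with \eqref{eq:alt} and (a) this proves the first assertion.

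By \eqref{eq:flow}, $\dot\Theta(-t)=-t^2q(t)$, that is, $\dot m_n=nq_{n-2}$. The formula for $\dot\gamma_n$ follows. Differentiating \eqref{eq:flow} in $s$ and dividing by $sP'$ gives
$$
\sum_k\frac{\dot y_k}{1+y_ks}=-\frac{1}{1+ys}\Bigl(2+\sum_{k\neq j}\frac{y_ks}{1+y_ks}\Bigr)
=\frac{r-2}{1+ys}-\sum_{k\neq j}\frac{r_k}{1+y_ks},
$$
which completes \eqref{eq:first}. Finally,
$$
(1-yt)\dot q=(t^2q)'+\dot y\,tq=t(tq'+rq).
$$
Inserting this in $\dot G_n=m_2\dot q_{n-2}-(n-2)q_{n-2}$ gives \eqref{eq:second}. \hfill $\Box$

\begin{lemma}
\label{lemma:compact}
The set $\PP_1\cup\dots\cup\PP_N$ is compact, and $\PP_N$ is dense in it. If $P\in\PP_M$ and $n\geq3$, then some member of $\PP_{M+1}$ has a larger value of $\gamma_n$ than $P$.
\end{lemma}
{\it Proof.} The members of the union have the form $\cosh(A/2)\prod_{j=1}^N(1+x_js)$ with $x_j\geq0$ and $\sum x_j=\tanh(A/2)$. So the union is bounded, and it is closed by Hurwitz's theorem.

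For $P\in\PP_M$ consider $P_\varepsilon=P+\varepsilon s^2P'$ with small $\varepsilon>0$. It agrees with $P$ at the critical points of $P$, and at $s=-1/(2M\varepsilon)$ the quotient $P_\varepsilon/P$ tends to $1/2$ as $\varepsilon\to0$. Thus $P_\varepsilon\in\PP_{M+1}$ by \eqref{eq:alt}, and the density follows. At $\varepsilon=0$ we have $dm_k/d\varepsilon=-km_{k-1}$ for $k\geq2$. Hence $d\log\gamma_n/d\varepsilon=n(1/m_2-m_{n-1}/m_n)$, which is positive by Lemma \ref{lemma:moments}. \hfill $\Box$

\medskip
Since $\dot m_2=2$, a minimizer of $m_2$ on this compact set has all $h_j=0$. By \eqref{eq:U} we recover the uncertainty relation
\begin{equation}
\label{eq:TUR}
c_2/c_1=m_2\geq 2/A.
\end{equation}

\section{Cumulants of the passage time}
\label{sec:time}
The main step is to exclude local minima when only the last slit is present.

\begin{lemma}
\label{lemma:key}
Let $n\geq3$ and $j=N-1$. Suppose that $h_j>0$ and that $h_k=0$ for $k\neq j$. If $G_n=0$, then $\dot G_n<0$.
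\end{lemma}
{\it Proof.} The polynomial $P^2-1$ has double zeros at $-1/y_k$ for $k\neq j$, and four simple zeros $-1/e_i$, where $0<e_1<\dots<e_4=e_*$. From $\Theta'=P'/\sqrt{P^2-1}$ we get
\begin{equation}
\label{eq:q}
q(t)=\prod_{i=1}^4(1-e_it)^{-1/2}.
\end{equation}
Put $l=n-2$ and $\rho=q_1=m_2+y=\frac12\sum e_i$. By the recursion for $q_k$,
$$
G_k=\rho q_{k-2}-q_{k-1},\qquad G_2=0,\qquad G_{k+1}=yG_k+\rho m_k-m_{k+1}.
$$
Suppose that some $G_k$ with $k\leq n$ is negative, and take the first one. Then $m_k>\rho m_{k-1}$, so by Lemma \ref{lemma:moments} all later terms of the sequence are negative too. This contradicts $G_n=0$. Hence $G_2,\dots,G_n\geq0$. Now $G_n=0$ gives $m_n\geq\rho m_{n-1}$, and so $e_4>\rho$.

Let $a_k=q_k/\rho^k$ and $\varepsilon_i=e_i/\rho$. We have shown that
$$
a_0\geq a_1\geq\dots\geq a_l,\qquad \sum_{i=1}^4\varepsilon_i=2,\qquad \varepsilon_4>1.
$$
We claim that $ka_k$ increases for $0\leq k\leq l$. Put $W_k(\varepsilon)=\sum_{p=0}^{k-1}a_p\varepsilon^{k-1-p}$. Logarithmic differentiation of \eqref{eq:q} gives
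$$
2ka_k=\sum_{i=1}^4\varepsilon_iW_k(\varepsilon_i)\geq a_0+\dots+a_{k-1}.
$$
Let $1\leq k<l$ and $0<\varepsilon<1$. The sequences $a_p$ and $\varepsilon^{k-1-p}$ are oppositely ordered, so Chebyshev's sum inequality yields
$$
(1-\varepsilon)W_k(\varepsilon)\leq (a_0+\dots+a_{k-1})/k\leq 2a_k.
$$
This applies to $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Since $W_{k+1}(\varepsilon)=a_k+\varepsilon W_k(\varepsilon)$, we obtain
$$
2(k+1)a_{k+1}-2ka_k=\sum_{i=1}^4\varepsilon_i\bigl(a_k-(1-\varepsilon_i)W_k(\varepsilon_i)\bigr)\geq\varepsilon_4a_k-(2-\varepsilon_4)a_k>0,
$$
as claimed.

Finally, $r\leq0$ because $y$ is the smallest of the $y_k$. Therefore
$$
\sum_{k=0}^{l-1}(k+r)q_ky^{l-1-k}\leq lq_l\sum_{k=0}^{l-1}\frac{y^{l-1-k}}{\rho^{l-k}}<\frac{lq_l}{\rho-y}=\frac{lq_l}{m_2},
$$
and \eqref{eq:second} gives $\dot G_n<0$. \hfill $\Box$

\begin{thm}
\label{thm:lower}
Let $n\geq3$. The infimum of $\gamma_n$ over all rings with $N$ states and affinity $A$ equals $\min_{1\leq M\leq N}U_n(A,M)$, where $U_n$ is given by \eqref{eq:U}.
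\end{thm}
{\it Proof.} By Proposition \ref{prop:ring} and Lemma \ref{lemma:compact}, the infimum is the minimum of $\gamma_n$ on $\PP_1\cup\dots\cup\PP_N$. Let it be attained at $P\in\PP_M$. We show that $P$ is the polynomial \eqref{eq:cheb}, which is clear if $M=1$.

Every slit can be lengthened, and a slit of positive length can also be shortened. By \eqref{eq:first}, $G_n\geq0$ for each $j$, with equality if $h_j>0$. The right hand side of \eqref{eq:G} is strictly increasing in $y>0$, so equality is possible only for $j=M-1$. Hence $h_j=0$ for $j<M-1$. If $h_{M-1}>0$, Lemma \ref{lemma:key} gives $\dot\gamma_n=0$ and $\ddot\gamma_n<0$, which is impossible at a minimum. Thus all $h_j$ vanish. \hfill $\Box$

\begin{rem}
The number $A^{n/2-1}U_n(A,M)$ depends only on $A/M$. Minimizing over this ratio gives a bound valid for all rings. For $n=3,4$ the minima were evaluated in \cite{wb}, and the bounds read $\sqrt A\,\gamma_3\geq3.9097\ldots$ and $A\gamma_4\geq25.091\ldots$
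\end{rem}

We turn to the maximum. For $N\geq2$ put
$$
C=\cosh\frac A{2N},\qquad \chi=\cos\frac\pi N,\qquad B=\frac{C^2-1}{C-\chi}.
$$
Both $C$ and $B$ increase with $A$, the latter from $0$ to $\infty$.

\begin{thm}
\label{thm:upper}
Consider the rings with $N\geq2$ states and affinity $A$, and let $n\geq3$.
\begin{enumerate}
\item[(i)] The maximum of $\gamma_n$ is attained, and every maximizer has $h_j=0$ for all $j\geq2$.
\item[(ii)] The uniform ring maximizes $\gamma_3$ if and only if $2BC\leq1$. It maximizes $\gamma_4$ if and only if $B(B+C)\leq1$.
\item[(iii)] The maximum of $\gamma_n$ tends to $(n-1)!$ as $A\to\infty$, uniformly in $N$.
\end{enumerate}
\end{thm}
{\it Proof.} (i) By Lemma \ref{lemma:compact} the maximum is attained in $\PP_N$. At a maximizer $G_n\leq0$ for each $j$, with equality if $h_j>0$. By \eqref{eq:G}, equality is possible only for $j=1$.

(ii) We follow the curve of Lemma \ref{lemma:flow} with $j=1$, starting from the uniform ring. By (i) it contains all maximizers. At the starting point $y/m_2=B/C$ by \eqref{eq:cheb}, and \eqref{eq:U} gives
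$$
G_3=m_2^2\,\frac{2BC-1}{2C^2},\qquad G_4=m_2^3\,\frac{B(B+C)-1}{C^2}.
$$
So the stated conditions are necessary. The first condition implies the second. It therefore suffices to assume $B(B+C)\leq1$ and to show that $\dot G_3<0$ and $\dot G_4<0$ on the whole curve.

By \eqref{eq:second},
$$
D:=\dot G_3=m_2(r-1)-y,\qquad \dot G_4=H+(m_2+y)D,\quad\text{where } H=2G_3+yD.
$$
Now all $r_k$ are positive, and \eqref{eq:first} gives
$$
y\dot r=\sum_k r_k(1+r_k)(1-r-r_k)=r(1-r)-r\sum_kr_k^2-\sum_kr_k^3\leq r(1-r).
$$
Since $\dot D=r+m_2\dot r$, it follows that $\dot H=rD+y\dot D\leq0$. Consequently both inequalities $D<0$ and $H\leq0$ persist as $\tau$ increases, and we only need to check them at the starting point. There
$$
D=\frac{m_2}{C}\,(Cr-C-B),\qquad H=\frac{m_2^2}{C^2}\bigl(B(C+Cr-B)-1\bigr).
$$
The differential equation of $T_N$ and the identity $(C-\chi)(C+\chi-B)=1-\chi^2$ give
$$
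r=(C-\chi)\frac{T_N'''(\chi)}{2T_N''(\chi)}=\frac{3\chi(C-\chi)}{2(1-\chi^2)}=\frac{3\chi}{2(C+\chi-B)}.
$$
We have $B<1<C$, and $B<C$ is equivalent to $\chi<1/C$. Hence
$$
Cr\leq\frac{3}{2(C+1/C-B)}\leq\frac{3}{2(2-B)}<1+B,
$$
so $D<0$. If $B\geq1/2$, this bound gives $Cr\leq2B$, and $B(C+Cr-B)\leq B(B+C)\leq1$. If $B<1/2$, it gives $Cr\leq1$. As $C^2\leq1+BC\leq2$, we then have $B(C+Cr-B)\leq B(5/2-B)\leq1$. Thus $H\leq0$ in both cases.

(iii) Write $P(s)=P(0)\prod(1+x_js)$, where $\sum x_j<1$. For $|s|\leq1/2$ we have $|P(s)|\geq P(0)/2$, so $\Theta=\log(2P)+O(e^{-A})$ there. Hence $m_k=\sum x_j^k+O(e^{-A})$ for each $k$. From $\sum x_j^n\leq(\sum x_j^2)^{n/2}$ and \eqref{eq:TUR} we get $\gamma_n\leq(n-1)!+o(1)$. On the other hand, the maximum is at least $U_n(A,1)$, which tends to $(n-1)!$. \hfill $\Box$

\begin{rem}
For $N=2$ the thresholds in (ii) are $A\approx2.63$ and $A\approx3.06$, somewhat below the numerical estimates $2.84$ and $3.27$ in \cite{wb}. As $N\to\infty$ they tend to $2\pi/\sqrt3$ and $2\pi/5^{1/4}$.
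\end{rem}

\section{Integral representation of the inverse}
\label{sec:integral}
We now restrict $\Theta^{-1}$ to one strip of the comb and control its derivative by a logarithmic derivative. Both steps are used for $\log\Gamma$ in \cite{p}.

\begin{prop}
\label{prop:integral}
For every ring there are $\alpha\geq0$ and a positive measure $\nu$ on $[1,\infty)$ with $\int d\nu(t)/t<\infty$ such that, for $z$ near $0$,
$$
\lambda(z)=\alpha\Bigl(\cosh\bigl(z+\tfrac A2\bigr)-\cosh\tfrac A2\Bigr)+\int\log\frac{\cosh(z+A/2)+t}{\cosh(A/2)+t}\,d\nu(t).
$$
Moreover, $S\leq1$ and $K\leq1$.
\end{prop}
{\it Proof.} The comb contains the half strip $\{\Re\zeta>0,\ 0<\Im\zeta<\pi\}$, which $\cosh$ maps conformally onto $\mathbb C_+$. So $f=\Theta^{-1}\circ\arccosh$ is a Pick function with $P(f(w))=w$. It extends across $(-1,\infty)$ as the inverse of $P$ to the right of the largest zero of $P+1$. As $P+1$ has only real zeros, $(P+1)/P'$ is a Pick function. Hence so is
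$$
(w+1)f'(w)=\frac{P(f(w))+1}{P'(f(w))},
$$
and this function is positive on $(-1,\infty)$. By \cite[Theorem 6.2]{ssv}, $f'$ is a Stieltjes function of $w+1$, that is, $f'(w)=\alpha+\int d\nu(t)/(w+t)$. The representation follows from $\lambda(z)=f(\cosh(z+A/2))$.

We have $2(\cosh\zeta+\cosh a)=e^a(1+e^{\zeta-a})(1+e^{-\zeta-a})$. So the integrand is the cumulant generating function of the difference of two independent Bernoulli variables, with means $p>p'$. The third cumulant of a Bernoulli variable is $p-3p^2+2p^3$, whose derivative in $p$ is at most $1$. Its fourth cumulant is at most its variance. Integration gives $c_3\leq c_1$ and $c_4\leq c_2$. \hfill $\Box$

\section{Cumulants of the current}
\label{sec:current}
For $-1\leq a\leq1$ put
$$
\varphi(a)=\min_{[0,1]}(K_*+aS_*),\qquad \Delta=\max_{[0,1]}(K_*-S_*)=\frac{3(51\sqrt{17}-107)}{2048}.
$$
Then $0.15<\Delta<0.152$, and evaluation at $x=2/3$ shows that $\varphi(a)\leq-8/27$.

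We use that $P-\xi$ has only negative zeros for each $\xi\in\{-1,0,1\}$. Given $\xi$, we change the unit of time so that
$$
\frac{P(s)-\xi}{P(0)-\xi}=\prod_{j=1}^N(1+x_js),\qquad x_j>0,\qquad\sum_jx_j=1.
$$
Then $\lambda=\lambda_0\circ g$, where $\lambda_0$ is the inverse of $\sum\log(1+x_js)$ and
$$
g(z)=\log\frac{\cosh(z+A/2)-\xi}{\cosh(A/2)-\xi}.
$$
Let $p_k=\sum x_j^k$ and $F=p_2$. The first four derivatives of $\lambda_0$ at $0$ are $1$, $F$, $S_0$ and $FK_0$, where
$$
S_0=3F^2-2p_3,\qquad K_0=15F^2-20p_3+6p_4/F.
$$
Let $X$ be a random variable with law $\sum x_j\delta_{x_j}$. Then $0<X\leq\sqrt F\leq1$ and $\E X=F$. Its variance is $\sigma^2=p_3-F^2$, and its third central moment is $\eta=p_4-3Fp_3+2F^3$. Note that $S_0=F^2-2\sigma^2$ and $F(K_0-S_0)=6\eta$. All these quantities depend on $\xi$.

\begin{lemma}
\label{lemma:sums}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $S_0\geq(3-1/\beta)F^2-\beta F$ for $\beta>0$.
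\item[(ii)] $K_0+aS_0\geq\varphi(a)$ for $-1\leq a\leq1$.
\item[(iii)] $6\eta+5v\sigma^2\leq\frac38\left(\frac14+\frac{5v}6\right)^2$ for $v\in\mathbb R$.
\item[(iv)] $6\eta\leq\Delta F$.
\end{enumerate}
\end{lemma}
{\it Proof.} (i) We have $2p_3\leq2F^{3/2}\leq F^2/\beta+\beta F$.

(ii) Both $x=F^2/p_3$ and $\theta=p_3^2/F^3$ lie in $(0,1]$. We have $S_0=\theta^2S_*(x)$, and $p_4\geq p_3^2/F$ gives $K_0\geq\theta^2K_*(x)$. So $K_0+aS_0\geq\theta^2\varphi(a)\geq\varphi(a)$.

(iii) Let $Z=X-F$. If $Z\leq\delta$ and $h\in\mathbb R$, then $(Z-\delta)(Z+(\delta+h)/2)^2\leq0$. Taking expectations,
\begin{equation}
\label{eq:cubic}
\eta+h\sigma^2\leq\delta(\delta+h)^2/4.
\end{equation}
We may take $\delta=1/4$ and $h=5v/6$.

(iv) Let $x=\sqrt F$. If $x\geq1/3$, then \eqref{eq:cubic} with $\delta=x-F$ and $h=0$ gives $6\eta/F\leq\frac32x(1-x)^3\leq4/27<\Delta$. If $x<1/3$, then $X(X-x)(X+x-3F)\leq0$. Taking expectations gives $6\eta/F\leq6x^2(1-x)(1-2x)=K_*(x)-S_*(x)\leq\Delta$. \hfill $\Box$

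\medskip
Let $u=A/4$ if $\xi=\pm1$ and $u=A/2$ if $\xi=0$. Put
$$
\omega=(\cosh u)^{-2/3},\qquad w=\frac{\omega^3}{1-\omega^3},\qquad F_\omega=\frac{\omega+\omega^2}{1+\omega+\omega^2}.
$$

\begin{lemma}
\label{lemma:formulas}
Let $v=\omega^3$ if $\xi=1$ and $v=-w$ if $\xi=-1$. In both cases
\begin{equation}
\label{eq:pm}
S=\frac{S_0-v(3F-1)/2}{1-v},\qquad
K-S=\frac{6\eta+5v\sigma^2+v(1-F)(F-\frac12)}{(1-v)(F-v/2)},
\end{equation}
with positive denominators. If $\xi=0$, then
\begin{equation}
\label{eq:zero}
S=\frac{S_0+w(3F-2)}{1+w},\qquad
K=\frac{FK_0+w(6S_0-8F+4)+w^2(3F-2)}{(1+w)(F+w)}.
\end{equation}
Moreover, $F\geq(\omega+\omega^3)/2$ if $\xi=1$, $F\geq F_\omega/2$ if $\xi=-1$, and $F\geq F_\omega$ if $\xi=0$.
\end{lemma}
{\it Proof.} The number $b=g'(0)$ equals $\coth u$ if $\xi=1$ and $\tanh u$ otherwise. For $\xi=\pm1$ we have $g''=(1-g'^2)/2$ and $b^2=1/(1-v)$. The chain rule gives $c_1=b$ and
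\begin{gather*}
c_2=b^2(F-v/2),\qquad c_3=b^3\bigl(S_0-v(3F-1)/2\bigr),\\
c_4=b^4\bigl(FK_0-v(3S_0-2F+\tfrac12)+v^2(3F-1)/4\bigr).
\end{gather*}
This yields \eqref{eq:pm}. For $\xi=0$ we have $g''=1-g'^2$ and $b^2=1/(1+w)$. Then $c_1=b$ and $c_2=b^2(F+w)$, while $c_3/b^3$ and $c_4/b^4$ are the numerators in \eqref{eq:zero}.

The derivative of $\sinh u\,(\cosh u)^{-1/3}$ is $(2\omega^{-1}+\omega^2)/3\geq1$. This gives Lazarevi\'c's inequality $1/u\geq\omega\coth u$. Combined with \eqref{eq:TUR} and the above values of $c_2/c_1$, it yields the three bounds on $F$. \hfill $\Box$

\begin{thm}
\label{thm:current}
Every ring satisfies
$$
S\geq-\tfrac1{16},\qquad K+aS\geq\varphi(a)\quad(-1\leq a\leq1),\qquad K-S\leq\Delta.
$$
\end{thm}
{\it Proof.} For the first inequality take $\xi=1$. By \eqref{eq:pm} and Lemma \ref{lemma:sums}(i),
\begin{align*}
(1-v)(16S+1)&=16S_0+1-v(24F-7)\\
&\geq16(3-1/\beta)F^2-(16\beta+24v)F+1+7v.
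\end{align*}
The last line is $(4F-1)^2$ for $(v,\beta)=(0,\frac12)$. For $(v,\beta)=(\frac16,\frac47)$ it is $20F^2-\frac{92}7F+\frac{13}6$, which has negative discriminant. Since $16S_0+1-v(24F-7)$ is affine in $v$, this settles the case $v\leq1/6$.

If $v=\omega^3>1/6$, then $\omega>1/2$ and we take $\beta=\omega$. The last line is then convex in $F$. At $F=(\omega+\omega^3)/2$ it has the value $(1-2\omega)^2(1-\omega^3)\geq0$ and the derivative $24\omega^3-16(1-\omega)^2>0$. By Lemma \ref{lemma:formulas} it is nonnegative at the actual value of $F$.

For the second inequality take $\xi=0$. Since $F\geq F_\omega$,
$$
w(2-3F)\leq w(2-3F_\omega)=\frac{\omega(2+\omega)}{(1+\omega)^2}\,F_\omega^2\leq\frac34F^2.
$$
Write $\varphi=\varphi(a)$. By \eqref{eq:zero},
$$
(1+w)(F+w)(K+aS-\varphi)=F(K_0+aS_0-\varphi)+wR-w^2\varphi,
$$
where
$$
R=(6+a)S_0-8F+4+aF(3F-2)-\varphi\,(1+F)-(1+a)w(2-3F).
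$$
By Lemma \ref{lemma:sums}(ii) it suffices to show that $R\geq0$. We insert $S_0\geq\frac53F^2-\frac34F$, $\varphi\leq-8/27$ and the bound on $w(2-3F)$. The resulting lower bound for $108R$ is affine in $a$. For $a=1$ and $a=-1$ it equals
$$
1422F^2-1615F+464\qquad\text{and}\qquad576F^2-1021F+464,
$$
and both have negative discriminant.

For the third inequality let $u=A/4$. Suppose first that $\omega^3\leq1/10$, and take $\xi=1$. By \eqref{eq:pm} it is enough to prove
$$
6\eta+5v\sigma^2+v(1-F)(F-\tfrac12)\leq\Delta\bigl(F-v(F+\tfrac12)\bigr)
$$
for $0\leq v\leq1/10$. Both sides are affine in $v$, and the case $v=0$ is Lemma \ref{lemma:sums}(iv). For $v=1/10$, Lemma \ref{lemma:sums}(iii) and $0.15<\Delta<0.152$ show that the right side minus the left side is at least
$$
0.1F^2-0.015F+0.0424-\tfrac1{24}.
$$
This too has negative discriminant.

Suppose next that $\omega^3>1/10$, and take $\xi=-1$. By \eqref{eq:pm}, $K-S\leq0.15$ is equivalent to
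\begin{equation}
\label{eq:last}
6\eta-5w\sigma^2\leq V(F):=0.15(1+w)(F+w/2)+w(1-F)(F-\tfrac12).
\end{equation}
Note that $V(F)\geq V(F_1)$ whenever $F_1\leq1/2$ and $F_1\leq F\leq1$. We have $\omega>0.46$, so $F\geq F_\omega/2\geq1/5$. If $w\leq1/4$, then \eqref{eq:last} follows from Lemma \ref{lemma:sums}(iii), because
$$
V(\tfrac15)-\frac38\Bigl(\frac14-\frac{5w}6\Bigr)^2=\frac{21}{3200}+\frac{17}{800}\,w-\frac{89}{480}\,w^2
$$
is concave in $w$ and positive at $w=0$ and $w=1/4$. If $w>1/4$, then $\omega>0.584$ and $F\geq0.24$. Hence
$$
V(F)\geq0.036-0.0866w+0.075w^2>0.01,
$$
whereas $6\eta-5w\sigma^2\leq6\eta-\frac54\sigma^2\leq1/1536$ by Lemma \ref{lemma:sums}(iii). \hfill $\Box$

\begin{cor}
\label{cor:Pt}
Every ring satisfies \eqref{eq:Pt}, and none of the constants can be improved.
\end{cor}
{\it Proof.} The minimum $\varphi(a)$ is negative, so it is attained in $(0,1)$, at the larger root $x(a)$ of $(10+2a)x^2-(10+a)x+2$. This root is continuous in $a$, with
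$$
x(1)=\tfrac23,\qquad x(0)=\tfrac{5+\sqrt5}{10},\qquad x(-1)=\tfrac{9+\sqrt{17}}{16}=:\bar x.
$$
Accordingly $\varphi(1)=-\frac8{27}$, $\varphi(0)=-\frac{1+\sqrt5}{10}$ and $\varphi(-1)=-\frac{3(107+51\sqrt{17})}{2048}$. Proposition \ref{prop:integral} and Theorem \ref{thm:current} now give all of \eqref{eq:Pt} except the lower bound for $SK$.

That bound is negative, so we may assume $SK<0$. If $S<0<K$, then $SK\geq-\Delta/16>S_*(0.8)K_*(0.8)$. If $0<S\leq S_*(\bar x)$, then $S=S_*(x(a))$ for some $a$, because $S_*(2/3)=0$. Theorem \ref{thm:current} gives $K\geq K_*(x(a))$, and the bound follows. Finally, $S_*(\bar x)>1/4>-\varphi(-1)/2$. So for $S>S_*(\bar x)$,
$$
SK\geq S\bigl(S+\varphi(-1)\bigr)\geq S_*(\bar x)\bigl(S_*(\bar x)+\varphi(-1)\bigr)=S_*(\bar x)K_*(\bar x).
$$

Sharpness is shown by the rings considered in \cite{pt}. For $0<x<1$ take $u_1=1/x$ and $u_i=(N-1)/(1-x)$ for $2\leq i\leq N$. As all $d_i\to0$ we have $A\to\infty$ and $P(s)/P(0)\to\prod(1+s/u_i)$. If we then let $N\to\infty$, we get $p_k\to x^k$ for $k\geq2$, and \eqref{eq:zero} gives $(S,K)\to(S_*(x),K_*(x))$. Each constant in \eqref{eq:Pt} is an extreme value on the closure of this curve. \hfill $\Box$

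\end{document}
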